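\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\nn}{NNef}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\sbs}{SBs}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Rational connectedness from a vanishing over a curve]{Rational connectedness modulo the non-nef locus from a vanishing over a curve}
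\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Log Fano varieties are rationally connected, by work of Zhang and of Hacon and McKernan. Broustet and Pacienza extended this to every pair $(X,\D)$ with $-(K_X+\D)$ big: such a pair is rationally connected modulo the union of its non-klt locus and the non-nef locus of $-(K_X+\D)$. We give a short proof of their theorem. One application of the Kawamata--Viehweg vanishing theorem replaces both the weak positivity of direct images and the theorem of Boucksom--Demailly--P\u aun--Peternell. The method also recovers their structure theorem for pairs with $-(K_X+\D)$ pseudo-effective.
\end{abstract}

\maketitle

\section{Introduction}

Campana \cite{Ca1} and Koll\'ar, Miyaoka and Mori \cite{KMM1} proved that two general points of a Fano manifold lie on a rational curve. Zhang \cite{Zh} and Hacon and McKernan \cite{HM} obtained the same property for klt pairs $(X,\D)$ with $-(K_X+\D)$ nef and big. Bigness alone is not enough, already for surfaces (see \cite[\S3]{HM}).

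\begin{ex}\label{ex:ruled}
Let $X=\PP(\cO\oplus\cO(A))$, where $A$ is an ample divisor on an elliptic curve. Let $S_0$ be the negative section and $S_\infty$ a section disjoint from it. Then $-K_X\sim S_0+S_\infty$ is big, and $X$ is not rationally connected. However, every point of $X$ is joined by a rational curve to $S_0$, which is the locus where $-K_X$ fails to be nef.
\end{ex}

Broustet and Pacienza showed that this behaviour is general. Write $\nn(L)$ for the non-nef locus of a divisor $L$, and $\Nklt(X,\D)$ for the non-klt locus of a pair (see \S\ref{S:prel}). The purpose of this note is to give a simpler proof of their theorem.

\begin{thm}[{\cite[Theorem 1.2]{BP}}]\label{thm:main}
Let $(X,\D)$ be a pair with $-(K_X+\D)$ big, and set
$$\Sigma:=\nn(-(K_X+\D))\cup\Nklt(X,\D).$$
Then $X$ is rationally connected modulo $\Sigma$. That is, if $\Sigma$ is empty, then $X$ is rationally connected; otherwise $\Sigma$ has an irreducible component $S$ such that a general point of $X$ lies on a rational curve meeting $S$.
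\end{thm}

The case $\Sigma=\emptyset$ is the theorem of Zhang and Hacon--McKernan, which we therefore reprove and do not use. We also obtain the sharper statement known in the smooth case.

\begin{cor}[{\cite[Theorem 1.9]{BP}}]\label{cor:smooth}
A smooth projective variety $X$ with $-K_X$ big is rationally connected modulo the zero locus of the asymptotic multiplier ideal $\cJ(\|{-K_X}\|)$.
\end{cor}

Theorem \ref{thm:main} comes from the first part of the following structure theorem. We prove both parts.

\begin{thm}[{\cite[Theorem 1.6]{BP}}]\label{thm:gen}
Let $(X,\D)$ be a pair, and let $f:X\dra Z$ be a dominant rational map with connected fibers, with $\dim Z>0$. Assume that $\nn(-(K_X+\D))\cup\Nklt(X,\D)$ does not dominate $Z$.
\begin{enumerate}
\item[(i)] If $-(K_X+\D)$ is big, then $Z$ is uniruled.
\item[(ii)] If $-(K_X+\D)$ is pseudo-effective, then $Z$ is uniruled or $\kappa(Z)=0$.
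\end{enumerate}
\end{thm}

The arguments of \cite{Zh}, \cite{HM} and \cite{BP} rest on the weak positivity of direct images, as do the later results of Ejiri and Gongyo \cite{EG}. The refinement of Choi and Park \cite{CP} follows \cite{Zh} and \cite{BP}. The most direct proof known to us is that of \cite[\S4]{HM}, of which Fujino has recently given a detailed account \cite[\S\S3--4]{Fu}. It uses Campana's weak positivity theorem for log pluricanonical sheaves \cite[Theorem 4.13]{Ca2}, together with the pseudo-effectivity of the canonical class of a non-uniruled manifold \cite{BDPP}. For klt Fano varieties, Xu \cite{Xu} has obtained the stronger result that the smooth locus is rationally connected, using logarithmic bend-and-break and the minimal model program.

Our proof of Theorem \ref{thm:main} uses none of these results, and runs as follows. A perturbation makes $-(K_X+\D)$ ample. We then pull back the fibration to a general complete intersection curve $C\subset X$. This gives a family $h:V\to C$ with a tautological section. The negative discrepancy terms, rounded up, form an effective integral divisor $E$ on $V$ which misses this section. Restriction to the section is thus a non-zero map
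$$h_*\cO_V(E)\longrightarrow\cO_C .$$
If $K_Z\cdot C\geq0$, Kawamata--Viehweg vanishing and Serre duality on $C$ show that no such map exists. So $K_Z\cdot C<0$, and $Z$ is uniruled by \cite{MM}. The whole proof is contained in \S\ref{SS:main}. Pluricanonical sheaves, \cite{BDPP} and a result of Nakayama enter only in \S\ref{SS:pseff}, for Theorem \ref{thm:gen}(ii).

Several of the ideas are borrowed. The passage from uniruledness of the base to rational connectedness is that of \cite{Zh,HM,BP}. Lemma \ref{lem:perturb} is a variant of \cite[Proposition 3.3]{BP}, proved by the usual perturbation (compare \cite[\S6]{HM}) and without asymptotic multiplier ideals. Base change to a general curve is familiar from the theory of Fano foliations. The statements closest to our Proposition \ref{prop:key} are \cite[Theorem 5.1]{AD} and its use in \cite[\S4]{Li}, which depend on semipositivity theorems. Deducing positivity of direct images from vanishing goes back to Koll\'ar \cite{Ko}, and Lemma \ref{lem:vanishing} is a basic instance of that principle. Lemma \ref{lem:nef} is a known type of semipositivity statement, and its proof follows Viehweg \cite{Vi}. Our contribution is the observation that, with the curve $C$ and the divisor $E$ chosen as above, the vanishing of one $H^1$ suffices for Theorem \ref{thm:main}.

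\section{Preliminaries}\label{S:prel}

We fix the terminology and state the results that will be quoted.

\subsection{Notation and conventions}
The ground field is $\C$. Varieties are integral and, apart from their open subsets, projective. Numerical equivalence is written $\equiv$. On a variety which may be non-normal, an effective $\Q$-Cartier divisor means a non-negative rational combination of effective Cartier divisors.

A \emph{fibration} $f:X\dra Z$ is a dominant rational map with connected fibers, in the sense that $\C(Z)$ is algebraically closed in $\C(X)$. As in \cite[\S2]{HM}, a closed subset of $X$ \emph{dominates} $Z$ if its inverse image in the graph of $f$ maps onto $Z$. A countable union of closed subsets dominates $Z$ if one of them does. These notions are unchanged if $Z$ is replaced by a birational model. The use of the graph is necessary in Theorem \ref{thm:gen}: the cone over a tricanonical curve of genus at least $2$ has ample anticanonical divisor, and is klt wherever the projection to the curve is defined.

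\subsection{Pairs and multiplier ideals}
A \emph{pair} $(X,\D)$ consists of a normal variety and an effective $\Q$-divisor with $K_X+\D$ $\Q$-Cartier. On a log resolution $\mu:Y\to X$, write $K_Y+\D_Y=\mu^*(K_X+\D)$. Then $\Nklt(X,\D)$ is the image of the components of $\D_Y$ with coefficient at least $1$. For $B$ effective and $\Q$-Cartier, a common log resolution shows that
\begin{equation}\label{eq:small}
\Nklt(X,\D+\e B)=\Nklt(X,\D)\qquad\text{for }0<\e\ll1 .
\end{equation}
When $X$ is smooth, the multiplier ideal $\cJ(\D)=\mu_*\cO_Y(K_{Y/X}-\lfloor\mu^*\D\rfloor)$ has zero locus $\Nklt(X,\D)$.

\subsection{Non-nef locus}
Let $\sbs$ denote the stable base locus. For a $\Q$-Cartier divisor $L$, one sets
$$\nn(L)=\bigcup_A\sbs(L+A),$$
where $A$ runs through the ample $\Q$-divisors. This is a countable union of closed subsets, contained in $\sbs(L)$. It equals $\bigcup_m\sbs(mL+A)$ for any one ample $A$; see \cite[\S1]{ELMNP}. Its irreducible components are its maximal irreducible subsets which are closed in $X$.

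\subsection{Vanishing, duality and flattening}
We need the following form of the Kawamata--Viehweg theorem \cite[Theorem 9.1.18]{La}.

\begin{thm}\label{thm:KV}
Let $L$ be an integral divisor on a smooth variety $W$. Suppose that $L\equiv B+N$, where $B$ has simple normal crossing support and coefficients in $[0,1)$, and $N$ is nef and big. Then $H^1(W,K_W+L)=0$.
\end{thm}

If $\pi:W\to V$ is a resolution of a Gorenstein variety, the trace map is an inclusion $\pi_*\omega_W\subset\omega_V$, and is the natural identification over the smooth locus \cite[Proposition 5.77]{KM}.

Given a fibration $f:X\dra Z$, the flattening theorem \cite[I.5.2.2]{RG} and resolution of singularities let us replace $Z$ by a birational model such that
\begin{equation}\label{eq:flat}
\text{$Z$ is smooth and the graph $\Gamma\subset X\times Z$ of $f$ is flat over $Z$.}
\end{equation}

\subsection{Rational curves}
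The next two results are also used in the earlier proofs.

\begin{thm}[\cite{MM}]\label{thm:MM}
A smooth variety $Z$ is uniruled if a general point of $Z$ lies on an irreducible curve of negative $K_Z$-degree.
\end{thm}

\begin{thm}[{\cite{Ca1,KMM2}, \cite[Corollary 1.4]{GHS}}]\label{thm:MRC}
For every variety $X$ there are a resolution $\mu:Y\to X$ and a surjective morphism $g:Y\to Z$ whose general fiber is smooth and rationally connected, with $Z$ a point or a non-uniruled variety.
\end{thm}

Recall also that \emph{any} two points of a smooth rationally connected variety lie on a rational curve \cite[Theorem 4.27]{De}.

\section{Proof of the results}

\subsection{The proof of the main result}\label{SS:main}

The first lemma reduces the problem to the ample case.

\begin{lem}\label{lem:perturb}
Let $(X,\D)$ be a pair and $L$ a big $\Q$-Cartier divisor. There is an effective $\Q$-Cartier divisor $D$ such that $L-D$ is ample and
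$$\Nklt(X,\D+D)\subset\Nklt(X,\D)\cup\nn(L).$$
\end{lem}

\begin{proof}
Write $L\sim_\Q 2A+B$ with $A$ ample and $B$ effective, and take a rational $\e\in(0,1)$ satisfying (\ref{eq:small}). For $k\geq2$ sufficiently divisible, the base locus of $|k((1-\e)L+\e A)|$ lies in $\nn(L)$. Let $G$ be a general member, and put $D=\e B+\frac1kG$. By Bertini's theorem on a log resolution of $(X,\D+\e B)$, adding $\frac1kG$ creates no non-klt point outside that base locus. Finally $L-D\sim_\Q\e A$.
\end{proof}

The second lemma is our only use of vanishing.

\begin{lem}\label{lem:vanishing}
Let $h:V\to C$ be a surjective morphism from a Gorenstein variety to a smooth curve. Let $L$ be a Cartier divisor with $L\equiv\Theta+N$, where $\Theta$ is effective and $\Q$-Cartier, and $N$ is nef and big. Put $\cF=h_*\cO_V(K_{V/C}+L)$. Suppose that, over a non-empty open subset $U\subset C$, the variety $V$ is smooth and
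\begin{equation}\label{eq:generic}
h_*\bigl(\cO_V(K_{V/C}+L)\otimes\cJ(\Theta)\bigr)=\cF,
\end{equation}
as happens when $(V,\Theta)$ is klt over $U$. Then $\Hom(\cF,\cO_C)=0$.
\end{lem}

\begin{proof}
Take a log resolution $\pi:W\to V$ of $\Theta$, and set
$$\cL=\cO_W(K_W+\pi^*L-\lfloor\pi^*\Theta\rfloor),\qquad\cG=h_*\pi_*\cL .$$
By Theorem \ref{thm:KV} and the Leray spectral sequence, $H^1(C,\cG)\subset H^1(W,\cL)=0$. So $\Hom(\cG,\omega_C)=0$ by Serre duality. The trace map gives an inclusion $\cG\subset\cF\otimes\omega_C$, which is an equality over $U$ by (\ref{eq:generic}). Any map $\cF\otimes\omega_C\to\omega_C$ therefore vanishes over $U$, and hence everywhere.
\end{proof}

Now let $(X,\D)$ be a pair of dimension $n$, and let $f:X\dra Z$ be a fibration satisfying (\ref{eq:flat}), with $\dim Z>0$. Fix a very ample divisor $H$ on $X$, and let $C$ be the intersection of $n-1$ general members of $|H|$. This curve is smooth and irreducible, and avoids any given closed subset of codimension at least $2$. The map $f$ is defined along $C$ and is not constant on it. We write $K_Z|_C$ for the pull-back of $K_Z$ to $C$. Its degree $K_Z\cdot C$ depends only on $f$ and $H$.

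\begin{lem}\label{lem:curve}
Suppose that $\Nklt(X,\D)$ does not dominate $Z$. For $C$ general, there are a Gorenstein variety $V$, a morphism $h:V\to C$ with a section $\sigma$, and a morphism $\rho:V\to X$, generically finite onto its image, such that $\rho\sigma$ is the inclusion of $C$. Moreover,
\begin{equation}\label{eq:can}
K_{V/C}+\Theta+h^*(K_Z|_C)\sim_\Q\rho^*(K_X+\D)+E,
\end{equation}
where
\begin{enumerate}
\item[(a)] $E$ is an effective Cartier divisor disjoint from $\sigma(C)$;
\item[(b)] $\Theta$ is effective and $\Q$-Cartier and, over a non-empty open subset $U\subset C$, the map $h$ is smooth with connected fibers and $(V,\Theta)$ is klt.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mu:Y\to X$ be a log resolution of $(X,\D)$ which factors through $\Gamma$, and let $g:Y\to Z$ be the induced morphism. Let $E_Y$ be the round-up of the negative part of $\D_Y$, and put $\Theta_Y=\D_Y+E_Y$. Then
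\begin{equation}\label{eq:canY}
K_Y+\Theta_Y=\mu^*(K_X+\D)+E_Y .
\end{equation}
Both $E_Y$ and $\Theta_Y$ are effective, and $E_Y$ is integral and $\mu$-exceptional. The components of $\Theta_Y$ with coefficient at least $1$ lie over $\Nklt(X,\D)$, so they do not dominate $Z$. Hence, over a dense open subset $Z^\circ\subset Z$, the map $g$ is smooth and $\Theta_Y$ has relative simple normal crossings and coefficients less than $1$.

The closed set $Z_1\subset Z$ over which $g$ is not flat has codimension at least $2$. By (\ref{eq:flat}) so does its inverse image in $\Gamma$, and therefore so does $\mu(g^{-1}Z_1)\subset X$. Thus $C$ avoids both $\mu(g^{-1}Z_1)$ and $\mu(\Exc\mu)$. We regard $C$ as a curve in $Y$. It is disjoint from $E_Y$ and not contained in $\Supp\Theta_Y$, and $g(C)$ avoids $Z_1$ and meets $Z^\circ$.

Set $V=Y\times_ZC$, with projections $q:V\to Y$ and $h:V\to C$, and let $\sigma(c)=(c,c)$. The scheme $V$ is flat over $C$ with smooth connected general fiber, so it is integral. It is the inverse image in $Y\times C$ of the graph of $C\to Z$. By flatness it is a local complete intersection, with normal bundle $q^*g^*T_Z$. So $V$ is Gorenstein, and adjunction gives $K_{V/C}\sim q^*(K_Y-g^*K_Z)$.

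Put $\rho=\mu q$, $E=q^*E_Y$, $\Theta=q^*\Theta_Y$ and $U=C\cap g^{-1}Z^\circ$. Then (a) and (b) hold, and (\ref{eq:can}) is the pull-back of (\ref{eq:canY}). Lastly, $q$ is finite and its image contains $C$, which misses $\Exc\mu$. So $\rho$ is generically finite onto its image.
\end{proof}

\begin{prop}\label{prop:key}
If $-(K_X+\D)$ is ample and $\Nklt(X,\D)$ does not dominate $Z$, then $K_Z\cdot C<0$.
\end{prop}

\begin{proof}
Suppose that $K_Z\cdot C\geq0$. With the notation of Lemma \ref{lem:curve}, the divisor
$$N=-\rho^*(K_X+\D)+h^*(K_Z|_C)$$
is nef and big, and $E-K_{V/C}\equiv\Theta+N$ by (\ref{eq:can}). Lemma \ref{lem:vanishing}, applied to $L=E-K_{V/C}$, gives $\Hom(h_*\cO_V(E),\cO_C)=0$. But $E$ misses $\sigma(C)$, so restriction to $\sigma(C)$ is a map $h_*\cO_V(E)\to\cO_C$ which sends the canonical section of $\cO_V(E)$ to $1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}(i)]
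We may assume (\ref{eq:flat}). Apply Lemma \ref{lem:perturb} to $L=-(K_X+\D)$. The pair $(X,\D+D)$ satisfies the hypotheses of Proposition \ref{prop:key}, so $K_Z\cdot C<0$. As $C$ varies, the curves $f(C)$ pass through the general point of $Z$. Theorem \ref{thm:MM} shows that $Z$ is uniruled.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\mu:Y\to X$ and $g:Y\to Z$ as in Theorem \ref{thm:MRC}. By Theorem \ref{thm:gen}(i), either $Z$ is a point or $\Sigma$ dominates $Z$. If $\Sigma$ is empty, then $Z$ is a point and $X$ is rationally connected.

Otherwise, in both cases $\Sigma$ has an irreducible component $S$ with $g(\mu^{-1}S)=Z$. We have $S\neq X$, because $-(K_X+\D)$ is big. Let $x=\mu(y)$ be a general point of $X$, so that $x\notin S$. The fiber of $g$ through $y$ is smooth and rationally connected, and it meets $\mu^{-1}S$. It therefore contains a rational curve through $y$ meeting $\mu^{-1}S$. The image of this curve in $X$ is a rational curve joining $x$ to $S$.
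\end{proof}

\subsection{The proof of the pseudo-effective case}\label{SS:pseff}

Here we must add a small fractional multiple of $H$ to $-(K_X+\D)$. This calls for a pluricanonical form of Lemma \ref{lem:vanishing}, which follows from that lemma by Viehweg's argument.

\begin{lem}\label{lem:nef}
Let $h:V\to C$ and $\Theta$ be as in Lemma \ref{lem:curve}. Let $D$ be a Cartier divisor with $D\equiv m(K_{V/C}+\Theta+N)$, where $m\geq1$ and $N$ is nef and big. Then every invertible quotient of $\cF=h_*\cO_V(D)$ has non-negative degree.
\end{lem}

\begin{proof}
We may assume that the vector bundle $\cF$ is non-zero. Let $t$ be the infimum of $\deg M/\deg\psi$, taken over all finite maps $\psi:C'\to C$ of smooth curves and all invertible quotients $M$ of $\psi^*\cF$. It is finite, because a twist of $\cF$ is globally generated. Suppose that $t<0$. Put $\theta=1-1/m$, and choose a rational number $s$ with
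$$s<t<\theta s .$$

Fix a point $c\in C$, and let $F$ be the fiber of $\PP(\cF)$ over $c$. By the definition of $t$, the class $\cO_{\PP(\cF)}(1)-tF$ is nef, so $\cO_{\PP(\cF)}(1)-sF$ is ample. Hence $S^k\cF\otimes\cO_C(-ksc)$ is globally generated for $k$ large and divisible. Let $\mathfrak b\otimes\cO_V(D)$ be the image of $h^*\cF\to\cO_V(D)$. We obtain a linear subsystem of $|kD-ks\,h^*c|$ with base ideal $\mathfrak b^k$. Let $B$ be a general member, and put $\Theta'=\Theta+\frac\theta kB$ and $L=D-K_{V/C}$. Then
\begin{equation}\label{eq:L}
L\equiv\Theta+N+\theta D\equiv\Theta'+N+\theta s\,h^*c .
\end{equation}

We claim that $\mathfrak b\subset\cJ(\Theta')$ over $U$. Let $\pi:W\to h^{-1}U$ be a log resolution of $\Theta$ and $\mathfrak b$, with $\mathfrak b\cO_W=\cO_W(-G)$. By Bertini's theorem, $\pi^*B-kG$ is smooth and transversal to the other divisors involved. Since $\theta<1$ and $(V,\Theta)$ is klt over $U$, we get
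$$K_{W/V}-\lfloor\pi^*\Theta'\rfloor\ \geq\ K_{W/V}-\lfloor\pi^*\Theta\rfloor-G\ \geq\ -G .$$
This proves the claim. Thus (\ref{eq:generic}) holds for $L$ and $\Theta'$.

Now choose $\psi$ and $M$ with $\deg M<\theta s\deg\psi$. Let $h':V'=V\times_CC'\to C'$ and $p:V'\to V$ be the projections. As before, $V'$ is a Gorenstein variety and $K_{V'/C'}\sim p^*K_{V/C}$. Put $L'=p^*L-h'^*M$. By (\ref{eq:L}) and the choice of $M$, the divisor $L'-p^*\Theta'$ is nef and big. Condition (\ref{eq:generic}) holds for $L'$ and $p^*\Theta'$ over the open subset of $\psi^{-1}U$ where $\psi$ is \'etale. By flat base change,
$$h'_*\cO_{V'}(K_{V'/C'}+L')=\psi^*\cF\otimes M^{-1},$$
and this sheaf maps onto $\cO_{C'}$. That contradicts Lemma \ref{lem:vanishing}, so $t\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}(ii)]
Assume (\ref{eq:flat}), and fix an integer $m\geq1$. The divisor $\frac1mH-(K_X+\D)$ is big, and its non-nef locus lies in that of $-(K_X+\D)$. Lemma \ref{lem:perturb} gives a pair $(X,\D_m)$ whose non-klt locus does not dominate $Z$, and for which $A=\frac1mH-(K_X+\D_m)$ is ample. Apply Lemma \ref{lem:curve} to this pair. By (\ref{eq:can}),
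$$D:=mE+\rho^*H-mh^*(K_Z|_C)\equiv m(K_{V/C}+\Theta+\rho^*A).$$
The restriction map $h_*\cO_V(D)\to\sigma^*\cO_V(D)$ is non-zero, since $H$ is globally generated and $E$ misses $\sigma(C)$. Lemma \ref{lem:nef}, applied to its image, yields
$$0\leq\deg\sigma^*D=H^n-m\,K_Z\cdot C .$$
As $m$ is arbitrary, $K_Z\cdot C\leq0$.

Let $P$ be an ample divisor on $Z$, and put $d=P\cdot C$. Fix a smooth point $x\in X$ at which $f$ is defined. For $k\geq0$, a non-zero section of $kK_Z+P$ pulls back to an effective Weil divisor on $X$ of $H$-degree at most $d$. This divisor has multiplicity at most $d$ at $x$. So a section is determined by the $d$-jet of its pull-back at $x$, and
$$h^0(Z,kK_Z+P)\leq\binom{n+d}{n}\qquad\text{for all }k\geq0 .$$
If $Z$ is not uniruled, then $K_Z$ is pseudo-effective by \cite[Corollary 0.3]{BDPP}. The bound then says that the numerical dimension $\kappa_\sigma(K_Z)$ is zero. A smooth projective variety with $\kappa_\sigma(K_Z)=0$ has $\kappa(Z)=0$, by \cite[Chapter V, Corollary 4.9]{Na}.
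\end{proof}

\subsection{The proof of the smooth refinement}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
For $k$ large and divisible, let $kD$ be a general member of $|{-kK_X}|$. Then $\cJ(D)=\cJ(\|{-K_X}\|)$ by \cite[Proposition 9.2.26]{La}. Write $-K_X\sim_\Q A+B$ with $A$ ample and $B$ effective, and put $\D=(1-\e)D+\e B$ with $0<\e\ll1$. Then $-(K_X+\D)\sim_\Q\e A$ is ample, and $\Nklt(X,\D)\subset\Nklt(X,D)$ by (\ref{eq:small}). By Theorem \ref{thm:gen}(i), the base $Z$ in Theorem \ref{thm:MRC} is a point or is dominated by $\Nklt(X,D)$. We conclude as in the proof of Theorem \ref{thm:main}, with $\Nklt(X,D)$ in place of $\Sigma$.
\end{proof}

\end{document}
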